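\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small,bf,hang]{caption}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf Shorter Derivations of Six Upper Bounds\\
for Ramsey Numbers $R(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goedgebeur and Radziszowski proved by computer that
$R(3,10)\le 42$, $R(3,11)\le 50$, $R(3,13)\le 68$, $R(3,14)\le 77$,
$R(3,15)\le 87$ and $R(3,16)\le 98$. We simplify part of their proof.
The largest computation they list, a search through more than
64 million graphs that took 5.8 CPU years, is replaced by a one-page
counting argument. Their integer programs are replaced by four linear
inequalities, which can be checked by hand from a table of 14 rows.

This falls short of an independent proof. We still assume three
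computational results from their paper, and these carry most of the
difficulty. None of the six bounds is obtained here without them.
\end{abstract}

\section{Definitions and Preliminaries}

Graphs are finite and simple. We write $V(G)$ for the vertex set of $G$,
$e(G)$ for its number of edges, $N(v)$ for the neighborhood of a vertex
$v$, and $\deg v=|N(v)|$. We follow the notation of \cite{GoRa}.
A {\em $(3,k;n,e)$-graph} is a triangle-free graph with $n$ vertices,
$e$ edges and no independent set of order $k$. The parameter $e$ may be
omitted or replaced by a range. The Ramsey number $R(3,k)$ is the least
$n$ for which there is no $(3,k;n)$-graph. The least size of a
$(3,k;n)$-graph is denoted by $e(3,k,n)$, with $e(3,k,n)=\infty$ for
$n\ge R(3,k)$.

Let $G$ be a $(3,k;n,e)$-graph. Its neighborhoods are independent, so
its degrees are at most $k-1$. Let $G_v$ be obtained from $G$ by deleting
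$v$ and $N(v)$. Then $G_v$ is a $(3,k-1;n-1-\deg v)$-graph, and
\begin{equation}\label{eq:Gv}
e(G_v)=e-Z(v),\qquad\text{where}\quad Z(v)=\sum_{u\in N(v)}\deg u .
\end{equation}
Note that $\sum_v Z(v)=\sum_v(\deg v)^2$.

For distinct nonadjacent vertices $v$ and $w$, let $\mu(v,w)$ be the
number of their common neighbors, and let $p(v,w)$ be the number of edges
joining $N(v)$ to $N(w)$. We abbreviate $(G_v)_w$ to $G_{vw}$.

\section{Summary of Prior and New Results}

The use of $e(3,k,n)$ to bound $R(3,k)$ goes back to Graver and Yackel
\cite{GY}. We need the following results, all of which precede
\cite{GoRa}. Several of them were obtained by computer.

\begin{thm}\label{thm:prior}\leavevmode
\begin{enumerate}
\item[(a)] $e(3,k,n)\ge 6n-13(k-1)$ for all $k$ and $n$ {\rm\cite{RK3}}.
\item[(b)] $R(3,8)=28$ {\rm\cite{MZ}} and $R(3,9)=36$ {\rm\cite{GrRo}}.
\item[(c)] $e(3,8,23)=49$ {\rm\cite{RK2}} and $e(3,8,27)=85$
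{\rm\cite{BGSP}}.
\item[(d)] $R(3,10)\le 43$ and $R(3,11)\le 51$ {\rm\cite{RK2}}, and
$R(3,12)\le 59$ {\rm\cite{Les}}.
\end{enumerate}
\end{thm}

Goedgebeur and Radziszowski \cite{GoRa} obtained the six bounds in the
abstract with about 50 CPU years of computation. Angeltveit \cite{Ang}
later proved $R(3,10)\le 41$ by a faster search through far more graphs,
and Backelin \cite{Back} derived $R(3,16)\le 97$ using the data of
\cite{GoRa}. We use neither improvement. The survey \cite{SRN} gives
further references.

\subsection*{What is assumed}

The next three statements are established by computer in \cite{GoRa}.
We neither reprove them nor repeat the computations.

\begin{enumerate}
\item[(C1)] $e(3,9,33)\ge 118$ and $e(3,9,34)\ge 127$.

\item[(C2)] No 9-regular $(3,10;42)$-graph $G$ has nonadjacent vertices
$v,w$ such that $G_{vw}$ is of type
$(3,8;23,49)$, $(3,8;24,\le 59)$, $(3,8;25,\le 68)$ or
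$(3,8;26,\le 76)$.

\item[(C3)] The lower bounds in Table~\ref{tab:input} hold.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccccc}
\hline
$n$&30&31&32&33&34&35&36&37&38&39&40&41\\
\hline
$e(3,10,n)\ge$&64&73&81&90&99&107&116&125&133&151&161&172\\
\hline
\end{tabular}
\caption{The assumed lower bounds on $e(3,10,n)$.}
\label{tab:input}
\end{table}

Statements (C1) and (C3) follow from Tables 4 and 5 of \cite{GoRa}.
Statement (C2) follows from two computations in Section 6 of that paper,
namely the construction of the set called $\mathcal X$ there, and the
unsuccessful attempt to extend its members. It does not depend on the
further computation showing that $\mathcal X$ contains every
$(3,9;32,108)$-graph.

\subsection*{What is proved}

We prove by hand that (C1) and (C2) imply $R(3,10)\le 42$
(Theorem~\ref{thm:ten}), and that (C3) implies the other five bounds
(Theorem~\ref{thm:five}). The following parts of \cite{GoRa} are thereby
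avoided.
\begin{itemize}
\item The extension of all 64233886 graphs of type $(3,8;24,60)$, which
needed an adapted program and 5.8 CPU years. It is replaced by
Theorem~\ref{thm:pair}, an unconditional statement about 9-regular
triangle-free graphs. This is our main contribution.
\item The computer proof that the $(3,9;35)$-graph is unique, the attempt
to extend that graph, and the case analysis of degree sequences of
$(3,10;42)$-graphs. Here we use an argument of Angeltveit \cite{Ang}.
\item The integer programs behind Tables 7--11 of \cite{GoRa}. They are
replaced by Table~\ref{tab:cert}, which derives the four largest bounds
from a single inequality for $e(3,10,n)$.
\end{itemize}
The searches behind (C1)--(C3) remain, and they take many CPU years.

\section{Two Counting Lemmas}

The first lemma is the weighted argument that Angeltveit \cite{Ang} gave
for $k=10$ and $n=41$. The underlying idea appears in the proofs of
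Theorems 3 and 4 of \cite{GoRa}.

\begin{lem}\label{lem:top}
Every $(3,k;n)$-graph $G$ has a vertex $v$ such that the order $m$ of
$G_v$ satisfies $m\ge n-k$ and
$$e(G_v)\le (k-1)(m+1-n/2).$$
If $G$ is not $(k-1)$-regular, then $v$ can be chosen so that $m>n-k$.
\end{lem}

\begin{proof}
Give each vertex $u$ the weight $k-1-\deg u\ge 0$. Let $W$ be the total
weight and $W_v$ the weight of $N(v)$. Then $e(G)=(k-1)n/2-W/2$ and
$Z(v)=(k-1)\deg v-W_v$. Since $\deg v=n-1-m$, (\ref{eq:Gv}) gives
$$e(G_v)=(k-1)(m+1-n/2)+W_v-W/2 .$$
If $W=0$, any vertex will do. Otherwise we need a vertex $v$ of positive
weight with $W_v\le W/2$. If two vertices of positive weight are
adjacent, then their neighborhoods are disjoint, and we take the one with
the lighter neighborhood. If no two are adjacent, then each has $W_v=0$.
\end{proof}

The second lemma is a linear form of the deficiency inequality of Graver
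and Yackel \cite{GY}. The same averaging underlies Shearer's bound
\cite{She}.

\begin{lem}\label{lem:step}
Suppose that $e(3,k-1,m)\ge Am-B$ for all $m\ge 0$. Let $d$ be an integer
and let $n>2(2d+1-A)$. Then
$$e(3,k,n)\ \ge\ F(n)=
\frac{n\big(A(n-1)-B-d(d+1)\big)}{n-2(2d+1-A)} .$$
\end{lem}

\begin{proof}
In a $(3,k;n,e)$-graph, every vertex satisfies
$e-Z(v)\ge A(n-1-\deg v)-B$. Summing over $v$ gives
$$ne\ \ge\ \sum_v(\deg v)^2+An(n-1)-2Ae-Bn .$$
Every integer $i$ satisfies $(i-d)(i-d-1)\ge 0$. Hence
$\sum_v(\deg v)^2\ge 2(2d+1)e-nd(d+1)$, and it remains to solve for $e$.
\end{proof}

\section{$R(3,10)\le 42$}

The results of this section up to Theorem~\ref{thm:pair} use no
computation and no assumption on independent sets. The configuration
reached in the proof of Theorem~\ref{thm:pair} is the one isolated in
Lemma 5 of \cite{GoRa}. There it is treated by computer, one graph $G_v$
at a time. We observe that it is enough to consider the case in which it
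occurs at every vertex of $G$ at once. That case is excluded by the
following lemma.

\begin{lem}\label{lem:cubic}
Let $D$ be a triangle-free cubic graph on $8$ vertices, and let
$T_1,\dots,T_9$ be independent sets of $D$, not necessarily distinct.
For nonadjacent $a\ne b$, let $\lambda(a,b)$ be the number of their
common neighbors in $D$. Suppose that each such pair lies in at most
$3-\lambda(a,b)$ of the sets $T_i$. Then $\sum_i|T_i|<24$.
\end{lem}

\begin{proof}
Call a nonadjacent pair {\em heavy} if $\lambda=2$. A pair inside some
$T_i$ has $\lambda\le 2$, and a heavy pair lies in at most one $T_i$.
The sum of $\lambda$ over all nonadjacent pairs is $8\binom32=24$, so
there are at most 12 heavy pairs.

Let $T$ be one of the sets $T_i$. For $y\in V(D)\setminus T$, let $t_y$
be the number of neighbors of $y$ in $T$. Then $\sum_y t_y=3|T|$, which
forces $|T|\le 4$. The sum of $\lambda$ over the pairs in $T$ is
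$\Lambda=\sum_y\binom{t_y}{2}$.

If $|T|=4$, then every $t_y$ is 3. So $\Lambda=12$, and all six pairs in
$T$ are heavy.

If $|T|=3$, then $\Lambda\ge\sum_y(t_y-1)=4$, with equality only if the
five numbers $t_y$ are $2,2,2,2,1$. In that case any two of the four
vertices with $t_y=2$ have a common neighbor in $T$, so these four
vertices are independent. Each of them must then be adjacent to the fifth
vertex, which is impossible in a cubic graph. Hence $\Lambda\ge 5$, and
$T$ contains at least two heavy pairs.

Thus each $T_i$ contains at least $2(|T_i|-2)$ heavy pairs. Suppose that
$\sum_i|T_i|\ge 24$. Then there are at least $2(24-18)=12$ heavy pairs.
They account for the whole sum of $\lambda$, so no pair has $\lambda=1$.
Now $\Lambda\ge 5$ forces all three pairs in a set $T_i$ of order 3 to be
heavy. Each $T_i$ therefore contains at least $3(|T_i|-2)$ heavy pairs.
This gives at least 18 heavy pairs, a contradiction.
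\end{proof}

\begin{thm}\label{thm:pair}
Every $9$-regular triangle-free graph $G$ on $42$ vertices has distinct
nonadjacent vertices $v,w$ such that $\mu=\mu(v,w)$ and $p=p(v,w)$
satisfy
$$p+(\mu-2)(\mu-3)\le 15,$$
with strict inequality if $\mu\in\{2,3\}$.
\end{thm}

\begin{proof}
Fix a vertex $v$, and write $\mu(w)=\mu(v,w)$ and $p(w)=p(v,w)$ for the
32 vertices $w$ of $G_v$. Each of the nine neighbors of $v$ has eight
neighbors in $G_v$, so $\sum_w\mu(w)=72$. As $G$ is triangle-free, no
edge between $N(v)$ and $N(w)$ meets $N(v)\cap N(w)$. Therefore
\begin{equation}\label{eq:p}
p(w)=\sum_{y\in N(w)\cap V(G_v)}\mu(y).
\end{equation}
A vertex $y$ has degree $9-\mu(y)$ in $G_v$, so
$\sum_w p(w)=\sum_y\mu(y)(9-\mu(y))$. It follows that
$$\sum_w\Big(p(w)+(\mu(w)-2)(\mu(w)-3)\Big)
=\sum_w\big(4\mu(w)+6\big)=480=15\cdot 32 .$$

Suppose that the theorem fails. Then every term on the left is at least
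15, and it can equal 15 only if $\mu(w)\in\{2,3\}$. Since $v$ was
arbitrary, {\em every} nonadjacent pair in $G$ has $\mu\in\{2,3\}$ and
$p=15$.

Let $D$ be the subgraph of $G_v$ induced by the vertices with
$\mu(w)=3$. It has $72-2\cdot 32=8$ vertices. A vertex $w$ of $D$ has six
neighbors in $G_v$. If $t$ of them lie in $D$, then (\ref{eq:p}) reads
$15=12+t$. So $D$ is cubic.

Let $u_1,\dots,u_9$ be the neighbors of $v$, and put
$T_i=N(u_i)\cap V(D)$. These sets are independent, and
$\sum_i|T_i|=3\cdot 8=24$. Two nonadjacent vertices $a,b$ of $D$ have at
most three common neighbors in $G$, so they lie together in at most
$3-\lambda(a,b)$ of the sets $T_i$. This contradicts
Lemma~\ref{lem:cubic}.
\end{proof}

\begin{thm}\label{thm:ten}
Statements {\rm(C1)} and {\rm(C2)} imply $R(3,10)\le 42$.
\end{thm}

\begin{proof}
First, every $(3,9;35)$-graph is 8-regular. Otherwise
Lemma~\ref{lem:top} and $R(3,8)=28$ would give a
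$(3,8;27,\le 84)$-graph, contrary to $e(3,8,27)=85$. Hence
$e(3,9,35)\ge 140$.

Let $G$ be a $(3,10;42)$-graph. If $G$ is not 9-regular, then
Lemma~\ref{lem:top} gives a $(3,9;m)$-graph with $m\ge 33$ and at most
$9(m-20)$ edges. We have $m\le 35$ because $R(3,9)=36$. For $m=33,34,35$
the edge bounds are $117,126,135$, contrary to (C1) and the previous
paragraph. So $G$ is 9-regular, with 189 edges.

Take $v$ and $w$ as in Theorem~\ref{thm:pair}. The set $N(v)\cup N(w)$
has $18-\mu$ vertices and spans $p$ edges, so it meets $9(18-\mu)-p$
edges. These include all edges at $v$ and $w$. Consequently $G_{vw}$ is a
$$(3,8;\,22+\mu,\ 27+9\mu+p)\text{-graph.}$$
We have $\mu\ge 1$, since otherwise $N(v)\cup\{w\}$ is an independent set
of order 10. We have $\mu\le 5$, since $R(3,8)=28$. The bound on $p$ in
Theorem~\ref{thm:pair} leaves the following possibilities.
$$
\begin{array}{c|ccccc}
\mu&1&2&3&4&5\\ \hline
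p\le&13&14&14&13&9\\
|V(G_{vw})|&23&24&25&26&27\\
e(G_{vw})\le&49&59&68&76&81
\end{array}
$$
The last column contradicts $e(3,8,27)=85$. Since $e(3,8,23)=49$, the
other four columns are the types excluded by (C2).
\end{proof}

\section{Lower Bounds for $e(3,k,n)$ and\\
Upper Bounds for $R(3,k)$, for $k\ge 11$}

\begin{thm}\label{thm:five}
Statement {\rm(C3)} implies
$R(3,11)\le 50$, $R(3,13)\le 68$, $R(3,14)\le 77$, $R(3,15)\le 87$ and
$R(3,16)\le 98$.
\end{thm}

\begin{proof}
Each edge of a $(3,10;42,e)$-graph lies in 40 of its 42 vertex-deleted
subgraphs. Hence $40e\ge 42\cdot 172$ by (C3), and $e(3,10,42)\ge 181$.

By Lemma~\ref{lem:top}, a $(3,11;50)$-graph would give a $(3,10;m)$-graph
with $m\ge 39$ and at most $10(m-24)$ edges. Here $m\le 42$ by
Theorem~\ref{thm:prior}(d). The edge bounds $150,160,170,180$ are less
than $151,161,172,181$, respectively. So $R(3,11)\le 50$.

For the other four bounds we use (C3) only through the inequality
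\begin{equation}\label{eq:base}
e(3,10,n)\ge (26n-589)/3\qquad\text{for all } n .
\end{equation}
It holds for $n\le 29$ by Theorem~\ref{thm:prior}(a), for
$30\le n\le 41$ by Table~\ref{tab:input}, for $n=42$ by the first
paragraph, and vacuously for $n\ge 43$. Starting from (\ref{eq:base}), we
prove in turn that for all $n$,
\begin{equation}\label{eq:lines}
\begin{aligned}
e(3,11,n)&\ge (31n-858)/3,&\qquad e(3,12,n)&\ge 12n-397,\\
e(3,13,n)&\ge 14n-552,& e(3,14,n)&\ge 16n-740 .
\end{aligned}
\end{equation}
These follow from Theorem~\ref{thm:prior}(a) when $n$ is at most
$36$, $42$, $49$ and $57$, respectively. Larger $n$ are treated in
Table~\ref{tab:cert}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|l|l|l}
\hline
$k$&range of $n$&$L(n)$&$d$&$F(n)$&$F$ at the ends&
$L-\varepsilon$ at the ends\\
\hline
11&37--41&$(31n-858)/3$&6&$n(26n-741)/(3n-26)$&96.20, 137.37&
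96, $137\frac13$\\
&42&$148$&7&$n(26n-783)/(3n-38)$&147.47&147\\
&43--50&$(31n-858)/3$&7&$n(26n-783)/(3n-38)$&158.29, 230.80&
158, $230\frac13$\\
\hline
12&43--46&$12n-397$&6&$n(31n-1015)/(3n-16)$&121.00, 154.96&118, 154\\
&47--49&$12n-397$&7&$n(31n-1057)/(3n-28)$&166.37, 190.23&166, 190\\
&50--54&$12n-397$&8&$n(31n-1105)/(3n-40)$&202.27, 251.85&202, 250\\
&55--58&$12n-395$&9&$n(31n-1159)/(3n-52)$&265.75, 303.78&264, 300\\
\hline
13&50--58&$14n-552$&8&$n(12n-481)/(n-10)$&148.75, 259.79&147, 259\\
&59--63&$14n-552$&9&$n(12n-499)/(n-14)$&274.02, 330.42&273, 329\\
&64--67&$14n-551$&10&$n(12n-519)/(n-18)$&346.43, 389.69&344, 386\\
\hline
14&58--67&$16n-740$&9&$n(14n-656)/(n-10)$&188.50, 331.47&187, 331\\
&68--71&$16n-740$&10&$n(14n-676)/(n-14)$&347.55, 396.10&347, 395\\
&72--76&$16n-738$&11&$n(14n-698)/(n-18)$&413.33, 479.58&413, 477\\
\hline
15&82--86&$16n-801$&12&$n(16n-912)/(n-18)$&512.50, 586.82&510, 574\\
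\hline
\end{tabular}
\caption{Each row proves $e(3,k,n)\ge L(n)$ on its range. The values of
$F$ are rounded down. In the first and third rows $\varepsilon=1/3$, and
in the others $\varepsilon=1$.}
\label{tab:cert}
\end{table}

In each row, $F$ is the bound that Lemma~\ref{lem:step} gives for the
listed $d$, using the inequality for $k-1$ from (\ref{eq:base}) or
(\ref{eq:lines}). Both $L(n)$ and the size of a graph are integer
multiples of $\varepsilon$. So $e(3,k,n)\ge L(n)$ follows from
$F(n)>L(n)-\varepsilon$. The second row concerns a single $n$, at which
$148=(31n-858)/3$. In every other row the slope of $L$ is at least $A$.
After clearing the positive denominator of $F$, the required inequality
says that a concave polynomial of degree at most two is positive. It is
therefore enough to check the two ends of the range, which the last two
columns do.

We now take the values of $k$ in order.

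\medskip\noindent
{\bf $k=11$.} Since $R(3,11)\le 51$, the table completes the proof of the
first inequality in (\ref{eq:lines}).

\medskip\noindent
{\bf $k=12$.} Since $R(3,12)\le 59$, the table completes the second
inequality, and it shows that $e(3,12,m)\ge 12m-395$ for all $m\ge 55$.
By Lemma~\ref{lem:top}, a $(3,13;68)$-graph would give a
$(3,12;m)$-graph with $m\ge 55$ and at most $12m-396$ edges. Hence
$R(3,13)\le 68$.

\medskip\noindent
{\bf $k=13$.} The table now completes the third inequality, and it shows
that $e(3,13,m)\ge 14m-551$ for all $m\ge 64$. A $(3,14;77)$-graph cannot
be 13-regular, by parity. So it would give a $(3,13;m)$-graph with
$m\ge 64$ and at most $13m-487.5<14m-551$ edges. Hence $R(3,14)\le 77$.

\medskip\noindent
{\bf $k=14$.} The table now completes the fourth inequality, and it shows
that $e(3,14,m)\ge 16m-738$ for all $m\ge 72$. A $(3,15;87)$-graph would
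give a $(3,14;m)$-graph with $m\ge 72$ and at most $14m-595<16m-738$
edges. Hence $R(3,15)\le 87$.

\medskip\noindent
{\bf $k=15$.} The last row now shows that $e(3,15,m)\ge 16m-801$ for all
$m\ge 82$. A $(3,16;98)$-graph would give a $(3,15;m)$-graph with
$m\ge 82$ and at most $15m-720<16m-801$ edges. Hence $R(3,16)\le 98$.
\end{proof}

Backelin \cite{Back} conjectures that
$e(3,k+1,n)\ge\max(8n-19.5k,\ 9n-23k)$. For $k=9$, the first expression
is at least $(26n-589)/3$ when $n\le 31$, and the second is at least
$(26n-589)/3$ when $n\ge 32$. A proof of that one case would therefore
give (\ref{eq:base}), and with it the bounds for $R(3,13),\dots,R(3,16)$,
independently of \cite{GoRa}. We have not found such a proof.

\end{document}
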